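\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NS}{\mathrm{NSPACE}(n)}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Sets of periods of cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a cellular automaton, as for an interval map, one may ask which sets of integers occur as the set of least periods of the periodic points. The answer is known for additive automata modulo a prime, but no description was available for general automata.

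We show that, on an alphabet with $k\geq 2$ symbols, the sets of periods of one-dimensional cellular automata are exactly the sets that contain an integer at most $k$ and are recognisable, in unary notation, in nondeterministic linear space. Moreover, in every dimension $d\geq 2$, a set containing $1$ is the set of periods of a cellular automaton if and only if it is $\Sigma^0_2$ and its closure under least common multiples is $\Pi^0_1$.
\end{abstract}

\section{Introduction}

In \cite{Sha}, Sharkovskii described all possible sets of periods of continuous interval maps, and the same problem has since been studied for many classes of dynamical systems. For cellular automata, it was solved by Moothathu \cite{Moo} in the case of one-dimensional additive rules modulo a prime, where only four kinds of sets appear. For general rules, Gravner and Liu \cite{GL} studied how large the period can be when the spatial period is fixed. As far as we know, the sets of periods of general cellular automata have not been characterised in any dimension.

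The closest result concerns tilings. Jeandel and Vanier \cite{JV} proved that the sets of horizontal periods of two-dimensional subshifts of finite type are exactly the sets of integers that belong, in unary notation, to the complexity class $\NS$. The space-time diagrams of a one-dimensional cellular automaton form such a subshift, so their theorem gives a necessary condition. It does not give the converse, for two reasons. A cellular automaton has to be deterministic in the very direction in which the period is measured. It is also defined on all configurations, and the ill-formed ones have periodic points of their own. In particular, the constant configurations always produce a period not greater than the number of symbols.

In this paper, we prove that there is no other restriction in dimension $1$, whatever the alphabet (Theorem~\ref{theo:dim1}). In dimension $d\geq 2$, we characterise the sets of periods of the cellular automata that have a fixed point, which includes all automata with a quiescent state (Theorem~\ref{theo:dimd}). It turns out that the answer is then not a class of the arithmetical hierarchy: it involves one condition on the set, and a stronger one on the set of least common multiples of its elements. We do not settle the case of automata without fixed point in dimension $d\geq 2$. Example~\ref{ex:nofixed} shows that it obeys further constraints.

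The proof in dimension $1$ borrows three ideas from \cite{JV}: the graph of periodic columns, the encoding of a computation with bounded space as a cyclic chain of words, and the use of an aperiodic tile set to remove unwanted periodic points. The tile set we need is due to Kari \cite{Kar}. In higher dimension we rely on the simulation theorem of Aubrun and Sablik \cite{AS} and Durand, Romashchenko and Shen \cite{DRS}, which improves a result of Hochman \cite{Hoc}.

\section{Definitions and elementary properties}

\subsection{Cellular automata and sets of periods}

We write $\N=\{1,2,\ldots\}$. An \emph{alphabet} is a non empty finite set, and a \emph{configuration} is an element of $A^{\Z^d}$, where $A$ is an alphabet.

\begin{defi}
A map $F\colon A^{\Z^d}\to A^{\Z^d}$ is a \emph{cellular automaton} if there exist $r\geq 1$ and $f\colon A^{[-r,r]^d}\to A$ such that
$$F(x)_v=f\big((x_{v+u})_{u\in[-r,r]^d}\big)\quad\text{for all } x\in A^{\Z^d},\ v\in\Z^d.$$
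A configuration $x$ is \emph{periodic} if $F^n(x)=x$ for some $n\in\N$, and its \emph{period} is the least such $n$. The set of all periods is denoted by $\Per(F)$. The sequence $(F^t(x)_v)_{t\geq 0}$ is the \emph{column} of $x$ at the site $v$.
\end{defi}

The period of a periodic configuration is the least common multiple of the least periods of its columns. The next lemma holds because $F$ maps the finite set of constant configurations into itself.

\begin{lem}\label{lem:constant}
If $F$ is a cellular automaton on $A^{\Z^d}$, then $\Per(F)$ contains an integer $m\leq \#A$.
\end{lem}

\subsection{Partial rules}

It is easier to prescribe periods when the rule is allowed to be undefined on some patterns.

\begin{defi}
A \emph{partial rule} $G$ in dimension $d$ is given by an alphabet $B$, an integer $r\geq 1$, a set $D\subset B^{[-r,r]^d}$ and a map $g\colon D\to B$. If $y\in B^{\Z^d}$ is such that $(y_{v+u})_{u\in[-r,r]^d}\in D$ for all $v$, then $G(y)$ is defined by $G(y)_v=g((y_{v+u})_u)$. Otherwise $G(y)$ is undefined. A configuration $y$ is \emph{periodic} if, for some $n\in\N$, $G^n(y)$ is defined and equal to $y$. Periods and $\Per(G)$ are defined as above.
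\end{defi}

\begin{rem}
A \emph{subshift of finite type} is the set of configurations avoiding a given finite list of finite patterns. By restricting $D$, one can make a partial rule undefined outside a given subshift of finite type. We shall apply this to components of the configurations that the rule never modifies. Such components are called \emph{static}.
\end{rem}

\subsection{Classes of sets of integers}

Let $P\subset\N$. We write $P\in\NS$ if the language $\{1^n\mid n\in P\}$ is accepted by a nondeterministic Turing machine using space $O(n)$. By tape compression, one may take a machine with one tape that never leaves the $n$ cells of its input. This is also equivalent to the language being context-sensitive \cite{Kur}.

The set $P$ is $\Pi^0_1$ if its complement is computably enumerable. It is $\Sigma^0_2$ if there is a computable predicate $R$ such that
\begin{equation}\label{eq:R}
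n\in P\iff \exists s\ \forall t\ R(n,s,t).
\end{equation}
An integer $s$ such that $R(n,s,t)$ holds for all $t$ is a \emph{witness} for $n$. Replacing $R(n,s,t)$ by ``$\exists s'\leq s\ \forall t'\leq t\ R(n,s',t')$'', we may and do assume that every integer greater than a witness is a witness, and that $R(n,s,t+1)$ implies $R(n,s,t)$.

Finally, $\overline{P}$ denotes the set of least common multiples of the non empty finite subsets of $P$.

\section{Extension of partial rules}

The aim of this section is to turn a partial rule into a cellular automaton on a prescribed alphabet, while adding only one period. The usual device of a spreading error state creates a fixed point, which we cannot afford in general. Instead, we encode the symbols by words that contain a marker. The markers in ill-formed regions are destroyed, and no marker is ever created.

We fix a partial rule $G$, given by $(B,r,D,g)$, and an integer $m\geq 1$. If $m\geq 2$, we set $A_0=\Z/m\Z$ and $\rho(a)=a+1$. If $m=1$, we set $A_0=\Z/2\Z$ and $\rho=\mathrm{Id}$. In both cases, $\rho$ is a permutation of $A_0$ all of whose cycles have length $m$.

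We choose $j\geq 1$ and distinct words $u_b\in\{01,10\}^j$ for $b\in B$. The \emph{code word} of $b$ is
$$c(b)=u_b\,1\,000\,1\,u_b.$$
Its length is $\ell=4j+5$. A \emph{broken word} is obtained from a code word by applying $\rho$ to every letter, and then adding $1$ to the central letter. Let $e=(1,0,\ldots,0)\in\Z^d$. The \emph{block} of a site $v$ is $\{v+ie\mid |i|\leq(\ell-1)/2\}$.

\begin{defi}
Let $x\in A_0^{\Z^d}$. A site $v$ is a \emph{marker} of $x$ if
$$x_{v-2e}\neq x_{v-e}=x_v=x_{v+e}\neq x_{v+2e}.$$
It is \emph{good} if, for every $u\in[-r,r]^d$, the block of $v+(\ell u_1,u_2,\ldots,u_d)$ carries a code word $c(b_u)$, and the pattern $(b_u)_u$ belongs to $D$.
\end{defi}

\begin{lem}\label{lem:blocks}
Let $x\in A_0^{\Z^d}$.
\begin{enumerate}
\item A block carrying a code word contains exactly one marker, which is its centre. A block carrying a broken word contains no marker.
\item If $v$ is good, then $v$ is a marker, and $v+ie$ is not a marker for $0<|i|<\ell$.
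\end{enumerate}
\end{lem}

\begin{proof}
In a code word or a broken word, the first two letters are different, and so are the last two. Thus the two end sites of the block are not markers. A code word has three consecutive equal letters only at its centre, and a broken word has none. This gives (i). If $v$ is good, the blocks of $v-\ell e$, $v$ and $v+\ell e$ carry code words, so (ii) follows from (i).
\end{proof}

By (ii), the block of a good site is disjoint from the block of any other marker. Therefore the following rules define a cellular automaton $F_0$ on $A_0^{\Z^d}$.
\begin{itemize}
\item If $v$ is good, its block carries in $F_0(x)$ the code word of $g((b_u)_u)$.
\item If $v$ is a marker which is not good, then $F_0(x)_v=\rho(x_v)+1$.
\item At all other sites, $F_0(x)_v=\rho(x_v)$.
\end{itemize}

\begin{lem}\label{lem:markers}
Every marker of $F_0(x)$ is a good site of $x$.
\end{lem}

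\begin{proof}
Let $v$ be a marker of $x'=F_0(x)$. We distinguish two cases.

\textbf{Case 1:} $v$ lies in the block of a site $v_1\in\{v_0-\ell e,v_0,v_0+\ell e\}$, where $v_0$ is good.
This block carries a code word in $x$, so $v_1$ is its only marker. If $v_1$ were not good, its block would meet no block of a good site, and thus it would carry a broken word in $x'$. This is impossible by Lemma~\ref{lem:blocks}(i). Hence $v_1$ is good, its block carries a code word in $x'$, and $v=v_1$.

\textbf{Case 2:} there is no such $v_0$.
Then $W=\{v+ie\mid |i|\leq 2\}$ meets no block of a good site. On $W$, the configuration $x'$ agrees with $\rho(x)$ except at the markers of $x$. Suppose that $W$ contains a marker $v'$ of $x$. By the definition of a marker, none of the sites $v'\pm e$, $v'\pm 2e$ is a marker of $x$.
\begin{itemize}
\item If $v'\in\{v-e,v,v+e\}$, then $x'_{v'}$ differs from the values of $x'$ at both neighbours $v'\pm e$.
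\item If $v'=v\pm 2e$, then $x_{v\pm e}\neq x_v$, and hence $x'_{v\pm e}\neq x'_v$.
\end{itemize}
Both contradict $x'_{v-e}=x'_v=x'_{v+e}$. So $W$ contains no marker of $x$, and $x'=\rho(x)$ on $W$. Since $\rho$ is one-to-one, $v$ is then a marker of $x$, which is a contradiction. Thus Case~2 does not occur.
\end{proof}

\begin{prop}\label{prop:extension}
Let $G$ be a partial rule in dimension $d\geq 1$, let $A$ be an alphabet with $\#A\geq 2$, and let $1\leq m\leq\#A$. There exists a cellular automaton $F$ on $A^{\Z^d}$ such that $\Per(F)=\Per(G)\cup\{m\}$.
\end{prop}

\begin{proof}
We may regard $A_0$ as a subset of $A$. Let $F$ be the map that applies a retraction $A\to A_0$ at every site, and then applies $F_0$. It has the same periodic orbits as $F_0$, so it is enough to compute $\Per(F_0)$.

Let $x$ be periodic for $F_0$. By Lemma~\ref{lem:markers}, the set of markers can only decrease along the orbit of $x$. Hence it is constant, and every marker is good at every time. If there is no marker, then $F_0^t(x)=\rho^t(x)$ for all $t$, and the period of $x$ is $m$. This happens for the constant configurations.

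If $v$ is a marker, it is good, so the sites $v+(\ell u_1,u_2,\ldots,u_d)$ with $u\in[-1,1]^d$ are markers too. By induction, all sites of $v+(\ell\Z\times\Z^{d-1})$ are good at every time. Their blocks form a partition of $\Z^d$. Thus $x$ encodes a configuration $y\in B^{\Z^d}$ such that, for all $t$, $G^t(y)$ is defined and is encoded by $F_0^t(x)$. Then $y$ is periodic, with the same period as $x$. Conversely, the encoding of a periodic configuration of $G$ is periodic for $F_0$, with the same period.
\end{proof}

\section{Study of the set of periods in dimension 1}

\subsection{The graph of columns}

The next proposition follows from \cite{JV}, applied to the subshift of space-time diagrams. We include the short proof.

\begin{prop}\label{prop:necessary1}
If $F$ is a cellular automaton on $A^{\Z}$, then $\Per(F)\in\NS$.
\end{prop}

\begin{proof}
Given $n$, consider the directed graph whose vertices are the $2r$-tuples of elements of $A^{\Z/n\Z}$, with an arrow from $(c_1,\ldots,c_{2r})$ to $(c_2,\ldots,c_{2r+1})$ whenever
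$$c_{r+1}(t+1)=f(c_1(t),\ldots,c_{2r+1}(t))\quad\text{for all } t\in\Z/n\Z.$$
Its bi-infinite walks correspond to the configurations fixed by $F^n$. It has $M=(\#A)^{2rn}$ vertices, so a finite walk extends to a bi-infinite one if and only if it can be extended by $M$ arrows on each side.

A nondeterministic machine follows $M$ arrows, then an arbitrary number of arrows, then $M$ more arrows. In the middle part, it crosses out each proper divisor $n'$ of $n$ for which it sees a column that is not $n'$-periodic. It accepts if all proper divisors have been crossed out. It can accept if and only if $n\in\Per(F)$. It stores two vertices, a counter up to $M$ and a list of $n$ bits, which takes space $O(n)$.
\end{proof}

\subsection{Chains of words}

We identify a pair of words of the same length over $\Gamma$ with a word over $\Gamma\times\Gamma$. If $\cR$ is a language over $\Gamma\times\Gamma$, an \emph{$\cR$-chain of width $n$} is a sequence $(u_j)_{j\in\Z}$ in $\Gamma^n$ such that $(u_j,u_{j+1})\in\cR$ for all $j$.

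\begin{lem}\label{lem:chain}
Let $P\in\NS$. There exist an alphabet $\Gamma$ and a regular language $\cR$ over $\Gamma\times\Gamma$ such that, for all $n\in\N$, there is an $\cR$-chain of width $n$ if and only if $n\in P$.
\end{lem}

\begin{proof}
Take a machine with one tape that accepts $\{1^n\mid n\in P\}$ within the cells of its input. Write its instantaneous descriptions as words of length $n$ over an alphabet $C$, and let $b=\#C\geq 2$. We write $u\vdash u'$ if the machine can go from $u$ to $u'$ in one step, or if $u=u'$ is accepting. This relation is regular, and so are the sets of initial and of accepting descriptions. The input $1^n$ is accepted if and only if an accepting description can be reached from the initial one in exactly $b^n-1$ steps of $\vdash$.

Let $\Gamma=C\times\{0,\ldots,b-1\}$. We read a word of $\Gamma^n$ as a pair $(u,c)$, where $u\in C^n$ and $c\in\Z/b^n\Z$ is written in base $b$. Let $\cR$ be the set of pairs $((u,c),(u',c'))$ such that $c'=c+1$ and
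\begin{itemize}
\item either $c'\neq 0$ and $u\vdash u'$,
\item or $c'=0$, $u$ is accepting and $u'$ is initial.
\end{itemize}
The relation $c'=c+1$ is regular, and hence so is $\cR$. In any chain, the counter $c$ takes the value $0$ once every $b^n$ steps, and in between the words $u$ form an accepting computation. Conversely, an accepting computation repeated periodically gives a chain.
\end{proof}

\subsection{A partial rule with prescribed periods}

We are going to write a chain of width $n$ on a static component, and to let the rule verify it once every $n$ steps. During the verification, a copy of the chain is shifted along the original. As $n$ tends to infinity, we obtain limit configurations in which the copy is shifted forever, and these could be periodic with any period. They will be ruled out by the following result.

\begin{theo}[Kari \cite{Kar}]\label{theo:kari}
There exist an alphabet $K$ and a partial map $\varphi\colon K\times K\to K$ with the following properties. There is a map $\zeta\colon\Z^2\to K$ such that
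$$\zeta(i,j+1)=\varphi(\zeta(i-1,j),\zeta(i,j))\quad\text{for all } i,j\in\Z,$$
and no such map is periodic in the variable $j$.
\end{theo}

This is a restatement of the existence of an aperiodic set $K$ of Wang tiles in which each tile is determined by its west and north neighbours. Indeed, let $\varphi$ give a tile as a function of these two neighbours, and put $\zeta(i,j)$ at the position $(i,i-j)$. The maps $\zeta$ then correspond to the tilings, and an aperiodic tile set has no tiling invariant under a vertical translation.

Let $P\in\NS$, and let $\Gamma,\cR$ be given by Lemma~\ref{lem:chain}. Let $(Q,q_*,\delta,Q_f)$ be a deterministic finite automaton recognising $\cR$, with initial state $q_*$ and set of final states $Q_f$. We set
$$S=\Gamma\times\Gamma\times\{0,1\}\times Q\times K,$$
and we write $s_i=(a_i,b_i,e_i,q_i,\kappa_i)$ for $s\in S^{\Z}$. The bit $e_i$ marks the last letter of a word. Let $\Omega\subset S^{\Z}$ be the subshift of finite type defined by
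$$q_i=\begin{cases}\delta(q_*,(a_i,b_i))&\text{if } e_{i-1}=1,\\ \delta(q_{i-1},(a_i,b_i))&\text{if } e_{i-1}=0,\end{cases}
\qquad\text{and}\qquad e_i=1\Rightarrow q_i\in Q_f.$$

The verification uses the alphabet $W=\Gamma\times\{0,1\}\times\{0,1\}\times K$. For $w^-=(\beta^-,\varepsilon^-,\eta^-,\theta^-)$ and $w=(\beta,\varepsilon,\eta,\theta)$ in $W$ such that $\varphi(\theta^-,\theta)$ is defined, we set
$$\Phi(w^-,w)=\big(\beta^-,\ \varepsilon^-,\ \max(\eta,\varepsilon^-),\ \varphi(\theta^-,\theta)\big).$$
Let $\sigma=(a,b,e,q,\kappa)\in S$, and suppose that $\Phi(w^-,w)$ is defined and equal to $(\beta',\varepsilon',\eta',\theta')$. We set
$$\begin{array}{ll}
\Psi(\sigma,0,w^-,w)=\Phi(w^-,w)&\text{if }\varepsilon' e=0,\\[2pt]
\Psi(\sigma,1,w^-,w)=(b,e,0,\kappa)&\text{if }\beta'=a,\ \varepsilon'=e\text{ and }\eta'=1.
\end{array}$$
In all other cases $\Psi$ is undefined. When its second argument is $1$, the map $\Psi$ concludes a verification and starts the next one.

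\begin{defi}
A \emph{diagram} is a triple $(s,p,z)$ with $s\in\Omega$, $p\in\{0,1\}^{\Z}$ and $z\colon\Z^2\to W$, such that
$$z(i,j+1)=\Psi\big(s_i,\,p_{j+1},\,z(i-1,j),\,z(i,j)\big)\quad\text{for all } i,j\in\Z.$$
It is \emph{periodic} if there is $n\in\N$ such that $p_{j+n}=p_j$ and $z(i,j+n)=z(i,j)$ for all $i,j$. Its \emph{period} is the least such $n$.
\end{defi}

\begin{lem}\label{lem:diagram}
The set of periods of the periodic diagrams is $P$. Moreover, in a diagram of period $n$, the set $\{j\mid p_j=1\}$ is a coset of $n\Z$.
\end{lem}

\begin{proof}
Let $(s,p,z)$ be a periodic diagram. If $p_j=0$ for all $j$, the last component of $z$ contradicts Theorem~\ref{theo:kari}. So $J=\{j\mid p_j=1\}$ is non empty and periodic. Let $j_0$ and $j_0+n$ be consecutive elements of $J$. Then $z(i,j_0)=(b_i,e_i,0,\kappa_i)$ for all $i$. By induction on $t\in\{1,\ldots,n\}$, the first three components of $\Phi\big(z(i-1,j_0+t-1),z(i,j_0+t-1)\big)$ are
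$$b_{i-t},\qquad e_{i-t},\qquad \max(e_{i-1},\ldots,e_{i-t}).$$
Hence the conditions in the definition of $\Psi$ read, for all $i\in\Z$,
\begin{equation}\label{eq:checks}
e_ie_{i-t}=0\ \ (1\leq t<n),\qquad a_i=b_{i-n},\qquad e_i=e_{i-n},\qquad \max(e_{i-1},\ldots,e_{i-n})=1.
\end{equation}
It follows that $\{i\mid e_i=1\}$ is a coset $i_0+n\Z$. In particular, $n$ is determined by $s$ and does not depend on $j_0$, so $J=j_0+n\Z$. The row $z(\cdot,j)$ depends only on $s$ and on $j-j_0$ modulo $n$. Therefore the period of the diagram is exactly $n$.

Let $u_j$ be the word formed by the letters $a_i$ for $i_0+jn<i\leq i_0+(j+1)n$. By \eqref{eq:checks}, the letters $b_i$ at the same positions form the word $u_{j+1}$. Since $s\in\Omega$, we have $(u_j,u_{j+1})\in\cR$ for all $j$. Thus $n\in P$ by Lemma~\ref{lem:chain}.

Conversely, let $n\in P$. An $\cR$-chain of width $n$ defines sequences $(a_i),(b_i),(e_i),(q_i)$ that satisfy \eqref{eq:checks} and the conditions defining $\Omega$. Let $\zeta$ be given by Theorem~\ref{theo:kari} and set $\kappa_i=\zeta(i,0)$. Let $p_j=1$ if $j\in n\Z$ and $p_j=0$ otherwise. For $j\equiv t$ modulo $n$, with $0\leq t<n$, set
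$$z(i,j)=\big(b_{i-t},\ e_{i-t},\ \max(e_{i-1},\ldots,e_{i-t}),\ \zeta(i,t)\big),$$
where an empty maximum is $0$. By \eqref{eq:checks}, this is a diagram, and its period is $n$.
\end{proof}

In a diagram, all sites restart the verification in the same row, and no local rule tells them when. This difficulty disappears if the entry $z(i,j)$ is computed at time $i+j$, because the restart then becomes a signal travelling at speed $1$.

\begin{prop}\label{prop:partial1}
If $P\in\NS$, there exists a partial rule $G$ in dimension $1$ such that $\Per(G)=P$.
\end{prop}

\begin{proof}
Let $B=S\times\{0,1\}\times W\times W$. For $y\in B^{\Z}$, write $y_i=(s_i,\pi_i,w_i,w_i')$ and set
$$G(y)_i=\big(s_i,\ \pi_{i-1},\ \Psi(s_i,\pi_{i-1},w'_{i-1},w_i),\ w_i\big),$$
provided that $s\in\Omega$ and all these values of $\Psi$ are defined. If $(s,p,z)$ is a diagram, the configurations $y^t$, $t\in\Z$, given by
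\begin{equation}\label{eq:shear}
y^t_i=\big(s_i,\ p_{t-i},\ z(i,t-i),\ z(i,t-i-1)\big)
\end{equation}
satisfy $G(y^t)=y^{t+1}$.

Conversely, let $(y^t)_{t\in\Z}$ satisfy $G(y^t)=y^{t+1}$ for all $t$. Define $p_j$ as the second component of $y^j_0$, and $z(i,j)$ as the third component of $y_i^{i+j}$. Then \eqref{eq:shear} holds and $(s,p,z)$ is a diagram. In this correspondence, a translation in $t$ is the same translation in $j$. We conclude by Lemma~\ref{lem:diagram}.
\end{proof}

\subsection{Sets of periods of one-dimensional automata}

We can now put the pieces together.

\begin{theo}\label{theo:dim1}
Let $A$ be an alphabet with $k\geq 2$ symbols and let $P\subset\N$. There exists a cellular automaton $F$ on $A^{\Z}$ such that $\Per(F)=P$ if and only if
\begin{itemize}
\item $P$ contains an integer $m\leq k$, and
\item $P\in\NS$.
\end{itemize}
Consequently, the sets of periods of one-dimensional cellular automata, over all alphabets, are the non empty sets in $\NS$.
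\end{theo}

\begin{proof}
The conditions are necessary by Lemma~\ref{lem:constant} and Proposition~\ref{prop:necessary1}. If they hold, Proposition~\ref{prop:partial1} gives a partial rule $G$ with $\Per(G)=P$. Then Proposition~\ref{prop:extension} gives a cellular automaton $F$ on $A^{\Z}$ with $\Per(F)=P\cup\{m\}=P$.
\end{proof}

\begin{ex}
On two symbols, every finite set containing $1$ or $2$ is a set of periods, and so are the set of primes and the set of squares. The class $\NS$ is closed under complementation \cite{Imm,Sze}. Thus, if $F$ is a cellular automaton on $k$ symbols that misses some period $m\leq k$, there is another one, on the same alphabet, whose periods are exactly the integers that are not periods of $F$.
\end{ex}

\section{Study of the set of periods in higher dimension}

\subsection{Necessary conditions}

In dimension $d\geq 2$, the different prime factors of a period may be carried by columns that are very far apart. This is why $\Per(F)$ can be more complicated than $\overline{\Per(F)}$.

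\begin{prop}\label{prop:necessaryd}
If $F$ is a cellular automaton on $A^{\Z^d}$, then $\Per(F)$ is $\Sigma^0_2$ and $\overline{\Per(F)}$ is $\Pi^0_1$.
\end{prop}

\begin{proof}
By compactness, a finite pattern extends to a configuration fixed by $F^n$ if and only if, for every large cube, it extends to a pattern on this cube with no local violation of $F^n(x)=x$. This is a $\Pi^0_1$ condition on the pattern and on $n$. Consider the statement
\begin{quote}
$C(n,s)$: there is $x$ with $F^n(x)=x$ such that, for every proper divisor $n'$ of $n$, some column of $x$ in $[-s,s]^d$ is not $n'$-periodic.
\end{quote}
The requirement on the columns depends on finitely many coordinates of $x$, computable from $n$ and $s$. Hence $C(n,s)$ is $\Pi^0_1$. Since $n\in\Per(F)$ if and only if $C(n,s)$ holds for some $s$, the set $\Per(F)$ is $\Sigma^0_2$.

An integer $n\geq 2$ belongs to $\overline{\Per(F)}$ if and only if, for every prime $q$ dividing $n$, some period divides $n$ but not $n/q$. By translation invariance, this means that for every such $q$ there is a configuration fixed by $F^n$ whose column at $0$ is not $(n/q)$-periodic. This is again a $\Pi^0_1$ condition.
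\end{proof}

\subsection{Irreducible integers}

Until the statement of Theorem~\ref{theo:dimd}, $P$ is a $\Sigma^0_2$ set such that $1\in P$ and $L=\overline{P}$ is $\Pi^0_1$, and $R$ is as in \eqref{eq:R}. Let $(H_s)_{s\geq 1}$ be a computable non decreasing sequence of finite sets whose union is $\N\setminus L$, and set $L_s=\overline{\N\setminus H_s}$. The sets $L_s$ are uniformly computable and satisfy $L_s\supset L_{s+1}\supset L$. For each $n$, the sets $L_s$ and $L$ contain the same divisors of $n$ when $s$ is large enough.

\begin{defi}
An integer $n\geq 2$ is \emph{irreducible} in $L_s$ if it belongs to $L_s$ and is not the least common multiple of its proper divisors in $L_s$. The set of these integers is denoted by $I_s$. The set $I$ of irreducible integers in $L$ is defined in the same way.
\end{defi}

\begin{lem}\label{lem:irreducible}
Let $n\geq 2$.
\begin{enumerate}
\item If $n\in L_s$, then $n$ is the least common multiple of its divisors in $I_s$.
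\item If $n\in I_s\cap L_t$ with $t\geq s$, then $n\in I_t$. If $n\in I_s\cap L$, then $n\in I$.
\item For all large $s$, we have $n\in I_s$ if and only if $n\in I$.
\item $I\subset P$.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (i) follows by induction on $n$, statement (ii) from the inclusions $L_s\supset L_t\supset L$, and statement (iii) from the stabilisation of the divisors of $n$. An element of $I$ is the least common multiple of elements of $P\subset L$. They cannot all be proper divisors of it, which gives (iv).
\end{proof}

\subsection{A subshift associated with $P$}

A \emph{run} of a binary word or sequence is a maximal block of consecutive $1$'s. A run of length $a$ will carry a clock of period $a$. The idea is to represent an integer by a group of clocks, with gaps that record the stage at which the group became necessary. When the gaps grow, the group splits in the limit into smaller groups, and we must make sure that these represent elements of $P$.

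If $a\in I_s$ for some $s\geq a$, we denote by $\tau(a)$ the least such $s$. We call a pair $(n,s)$ \emph{composite} if $2\leq n<s$ and $n\in L_{s-1}\setminus I_{s-1}$. We define words $v(n,s)$, for $(n,s)$ composite, and $w(a)$, when $\tau(a)$ exists, by induction on $n$ and $a$.
\begin{itemize}
\item If $a_1<\cdots<a_h$ are the divisors of $n$ in $I_{s-1}$, then
$$v(n,s)=w(a_1)\,0^s\,w(a_2)\,0^s\cdots 0^s\,w(a_h).$$
\item If $\tau(a)=a$, then $w(a)=1^a$. If $\tau(a)>a$, then $w(a)=v(a,\tau(a))$.
\end{itemize}
In the first item, $a_i<n$ and $\tau(a_i)\leq s-1$, and $h\geq 2$ by Lemma~\ref{lem:irreducible}(i). In the second, the pair $(a,\tau(a))$ is composite by minimality of $\tau(a)$. So the definition makes sense. The next lemma follows by induction, using Lemma~\ref{lem:irreducible}(i).

\begin{lem}\label{lem:words}
The words $w(n)$ and $v(n,s)$ begin and end with $1$. They have at most $n!$ runs, and the least common multiple of the lengths of their runs is $n$. The longest block of $0$'s has length exactly $s$ in $v(n,s)$, and at most $\tau(n)$ in $w(n)$.
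\end{lem}

For $N\geq 1$, we define the finite set of words
$$\cG_N=\{w(a)\mid a\leq N,\ a\in I_N\}\ \cup\ \{v(n,s)\mid (n,s)\text{ composite},\ s\leq N,\ R(n,s,N)\}.$$
It is computable from $N$.

\begin{defi}
Let $z\in\{0,1\}^{\Z}$. If all maximal blocks of more than $N$ zeros (finite or infinite) are removed from $z$, the remaining pieces are the \emph{$N$-clusters} of $z$. An $N$-cluster is \emph{allowed} if it belongs to $\cG_N$, or if it is a run of length greater than $N$, possibly infinite. Let $Z$ be the set of sequences $z$ such that, for every $N\geq 1$, all $N$-clusters of $z$ are allowed.
\end{defi}

A subshift is \emph{effectively closed} if it is defined by a computably enumerable list of forbidden words. This is the case for $Z$. Indeed, for each $N$, consider the words $u$ that begin and end with $1$ and do not contain $0^{N+1}$. We forbid $0^{N+1}u\,0^{N+1}$ when $u$ is not allowed. We also forbid $u$ itself when it contains a $0$ and is longer than all words of $\cG_N$.

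\begin{lem}\label{lem:Z1}
For every $n\in P\setminus\{1\}$, there is $z\in Z$ whose runs are all finite, the least common multiple of their lengths being $n$.
\end{lem}

\begin{proof}
We first show the following, by induction on $a$:
\begin{equation}\label{eq:claim}
\text{if } a\in I_M \text{ and } \max(a,N)\leq M, \text{ then all $N$-clusters of } 0^\infty w(a)0^\infty \text{ are allowed.}
\end{equation}
There are three possibilities.
\begin{itemize}
\item If $\tau(a)\leq N$, then $a\leq N$ and $a\in I_{\tau(a)}\cap L_N$, so $a\in I_N$ by Lemma~\ref{lem:irreducible}(ii). By Lemma~\ref{lem:words}, the only $N$-cluster is $w(a)$, and it belongs to $\cG_N$.
\item If $\tau(a)=a>N$, the only $N$-cluster is $1^a$, which is allowed.
\item If $\tau(a)>\max(a,N)$, the $N$-clusters are those of the words $w(a_i)$ that form $v(a,\tau(a))$. We apply the induction hypothesis to them with $M=\tau(a)-1$.
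\end{itemize}
This proves \eqref{eq:claim}.

If $n\in I$, then $n\in I_M$ for all large $M$, and $0^\infty w(n)0^\infty\in Z$ by \eqref{eq:claim}. If $n\notin I$, then $n$ belongs to no $I_s$, by Lemma~\ref{lem:irreducible}(ii). Let $s>n$ be a witness for $n$. The pair $(n,s)$ is composite, and we take $z=0^\infty v(n,s)0^\infty$. For $N\geq s$, its only $N$-cluster is $v(n,s)\in\cG_N$. For $N<s$, its $N$-clusters are allowed by \eqref{eq:claim} with $M=s-1$. In both cases, Lemma~\ref{lem:words} gives the least common multiple.
\end{proof}

\begin{lem}\label{lem:Z2}
Let $z\in Z$ have at least one finite run. If the lengths of the finite runs of $z$ have a finite least common multiple $n$, then $n\in P$.
\end{lem}

\begin{proof}
Fix a finite run of $z$, and let $u_N$ be the $N$-cluster containing it. For $N\geq n$, the cluster $u_N$ is not a run of length greater than $N$, so $u_N\in\cG_N$. By Lemma~\ref{lem:words}, it is of the form $w(a)$ or $v(a,s)$ with $a$ dividing $n$, and it has at most $n!$ runs.

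Every $1$ of $z$ lies in $u_N$ for $N$ large enough. Hence $z=0^\infty u\,0^\infty$ for a finite word $u$, and for all large $N$ we have $u_N=u$ and $a=n$. By definition of $\cG_N$, for each large $N$, either $n\in I_N$, or $u=v(n,s_N)$ for some $s_N$ such that $R(n,s_N,N)$ holds.

If $n\in I_N$ for infinitely many $N$, then $n\in I\subset P$ by Lemma~\ref{lem:irreducible}. Otherwise the second alternative holds for all large $N$. The integer $s_N$ is the length of the longest block of $0$'s in $u$, so it does not depend on $N$. It is therefore a witness for $n$, and $n\in P$.
\end{proof}

\subsection{Clocks}

A \emph{clock sequence} is a bi-infinite sequence over $\{0,-,+,\triangleright,\triangleleft\}$ all of whose factors of length $2$ are among
$$00,\quad 0{-},\quad 0h,\quad {-}{-},\quad {-}h,\quad h{+},\quad h0,\quad {+}{+},\quad {+}0\qquad(h\in\{\triangleright,\triangleleft\}).$$
The symbols $\triangleright,\triangleleft$ are called \emph{heads}. A clock sequence \emph{lies over} $z\in\{0,1\}^{\Z}$ if it has the same zeros as $z$. Then each finite run of $z$ carries exactly one head, with the symbols $-$ on its left and $+$ on its right. An infinite run carries at most one head.

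Let $T$ be the map on clock sequences that moves each head one site in its direction if that site is in the same run, and reverses its direction otherwise. The signs are updated accordingly. This map is given by a local rule.

\begin{lem}\label{lem:clock}
A clock sequence over $z$ is periodic for $T^2$ if and only if it has no head in an infinite run and the lengths of the finite runs of $z$ are bounded. Its period is then the least common multiple of these lengths, or $1$ if there is no finite run.
\end{lem}

\begin{proof}
On a run of length $a$, the $2a$ possible states form a single cycle of $T$, so each of them has period $a$ for $T^2$. In an infinite run, a head eventually goes to infinity. An infinite run without head is left unchanged.
\end{proof}

\subsection{Sets of periods of automata with a fixed point}

The following theorem allows us to write the sequences of $Z$ on a static component. It is the only place where $d\geq 2$ is used.

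\begin{theo}[\cite{AS,DRS}]\label{theo:simulation}
Let $Z\subset\{0,1\}^{\Z}$ be an effectively closed subshift. There exist a subshift of finite type $\Omega\subset S^{\Z^2}$ and a map $\pi\colon S\to\{0,1\}$ such that the images of the elements of $\Omega$ under $\pi$ are exactly the configurations $(i,j)\mapsto z_i$ with $z\in Z$.
\end{theo}

\begin{theo}\label{theo:dimd}
Let $d\geq 2$, let $A$ be an alphabet with at least two symbols, and let $P\subset\N$ contain $1$. There exists a cellular automaton $F$ on $A^{\Z^d}$ such that $\Per(F)=P$ if and only if
\begin{itemize}
\item $P$ is $\Sigma^0_2$, and
\item $\overline{P}$ is $\Pi^0_1$.
\end{itemize}
\end{theo}

\begin{proof}
The conditions are necessary by Proposition~\ref{prop:necessaryd}. Suppose that they hold. Let $Z$ be the subshift associated with $P$, and let $\Omega,\pi$ be given by Theorem~\ref{theo:simulation}. If $d>2$, we regard $\Omega$ as a subshift of finite type of $S^{\Z^d}$ by requiring its elements to be constant in the last $d-2$ directions. Each element of $\Omega$ displays, through $\pi$, one and the same sequence $z\in Z$ on all lines parallel to the first axis.

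We define a partial rule $G$ with two components. The first one is static and must belong to $\Omega$. The second one must be, on every line parallel to the first axis, a clock sequence over $z$. These are local conditions. The rule applies $T^2$ to the second component on each of these lines.

By Lemma~\ref{lem:clock}, the period of a periodic configuration of $G$ is either $1$ or the least common multiple of the lengths of the finite runs of $z$. It belongs to $P$ by Lemma~\ref{lem:Z2}. Conversely, let $n\in P\setminus\{1\}$. Take $z$ as in Lemma~\ref{lem:Z1}, an element of $\Omega$ that displays $z$, and any clock sequences over $z$. This configuration has period $n$.

Hence $\Per(G)\cup\{1\}=P$, and Proposition~\ref{prop:extension} with $m=1$ concludes the proof.
\end{proof}

In the next two examples, $q_1<q_2<\cdots$ are the prime numbers and, for $E\subset\N$, we set
$$P_E=\{q_i\mid i\in\N\}\cup\{q_{2i-1}q_{2i}\mid i\in E\}.$$

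\begin{ex}
The least common multiples of the elements of $\{1\}\cup P_E$ are the squarefree integers, whatever $E$ is. Thus, in dimension $d\geq 2$, the set $\{1\}\cup P_E$ is a set of periods if and only if $E$ is $\Sigma^0_2$. In particular, there is a cellular automaton on two symbols whose set of periods is $\Sigma^0_2$-complete. On the other hand, $\{1\}\cup\{q_i\mid i\in E\}$ is a set of periods if and only if $E$ is $\Pi^0_1$.
\end{ex}

\begin{ex}\label{ex:nofixed}
The assumption $1\in P$ cannot simply be removed from Theorem~\ref{theo:dimd}. If $E$ is $\Sigma^0_2$ but not $\Pi^0_1$, then $P_E$ contains $2$ and satisfies both conditions of the theorem. We show that it is not a set of periods.

Suppose that $\Per(F)=P_E$. Since $F$ has no fixed point, by compactness there is $s$ such that, for every $x$, the configurations $x$ and $F(x)$ differ in every translate of $[0,s]^d$. Let $x$ have period $qq'$, where $q\neq q'$ are primes. Then every translate of $[0,s]^d$ contains a column whose least period is a multiple of $q$ or of $q'$, and both kinds of columns occur in $x$. Moving the cube by unit steps, we find a translate of $[0,s+1]^d$ that contains both kinds.

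Therefore $qq'\in\Per(F)$ if and only if the statement $C(qq',s+1)$ from the proof of Proposition~\ref{prop:necessaryd} holds. This implies that $E$ is $\Pi^0_1$, which is a contradiction.
\end{ex}

\begin{thebibliography}{99}
\bibitem{AS} N. Aubrun and M. Sablik. Simulation of effective subshifts by two-dimensional subshifts of finite type. \emph{Acta Appl. Math.} 126 (2013), 35--63.

\bibitem{DRS} B. Durand, A. Romashchenko and A. Shen. Fixed-point tile sets and their applications. \emph{J. Comput. System Sci.} 78 (2012), 731--764.

\bibitem{GL} J. Gravner and X. Liu. Maximal temporal period of a periodic solution generated by a one-dimensional cellular automaton. arXiv:1909.06915.

\bibitem{Hoc} M. Hochman. On the dynamics and recursive properties of multidimensional symbolic systems. \emph{Invent. Math.} 176 (2009), 131--167.

\bibitem{Imm} N. Immerman. Nondeterministic space is closed under complementation. \emph{SIAM J. Comput.} 17 (1988), 935--938.

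\bibitem{JV} E. Jeandel and P. Vanier. Characterizations of periods of multi-dimensional shifts. \emph{Ergodic Theory Dynam. Systems} 35 (2015), 431--460. arXiv:1303.2462.

\bibitem{Kar} J. Kari. The nilpotency problem of one-dimensional cellular automata. \emph{SIAM J. Comput.} 21 (1992), 571--586.

\bibitem{Kur} S.-Y. Kuroda. Classes of languages and linear-bounded automata. \emph{Information and Control} 7 (1964), 207--223.

\bibitem{Moo} T. K. S. Moothathu. Set of periods of additive cellular automata. \emph{Theoret. Comput. Sci.} 352 (2006), 226--231.

\bibitem{Sha} A. N. Sharkovskii. Co-existence of cycles of a continuous mapping of the line into itself. \emph{Ukrain. Mat. Zh.} 16 (1964), 61--71.

\bibitem{Sze} R. Szelepcs\'enyi. The method of forced enumeration for nondeterministic automata. \emph{Acta Inform.} 26 (1988), 279--284.
\end{thebibliography}

\end{document}
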